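\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\def\BR{\mathbb R}
\def\cD{\mathcal D}
\def\cM{\mathcal M}
\def\rd{\mathrm d}
\def\e{\mathrm e}
\def\one{\mathbf 1}
\def\Om{\Omega}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\ka{\kappa}
\def\ve{\varepsilon}
\def\pa{\partial}
\def\ov{\overline}
\def\wt{\widetilde}
\def\ua{\underline\alpha}
\def\oa{\overline\alpha}

\title{Uniqueness of space-dependent orders in time-fractional\\ diffusion equations by a single measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

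\begin{abstract}
In a heterogeneous medium, the order of a time-fractional diffusion equation is a function of position. In two or more dimensions, its determination by one measurement has been known only under monotonicity assumptions or for inclusions made of balls or polytopes. We prove that one solution, observed on any open set or boundary patch for an arbitrarily short time, distinguishes a generic smooth order from all other $C^1$ orders. The initial value only has to satisfy a sign condition. Uniqueness among piecewise analytic orders with Lipschitz interfaces holds without genericity. Moreover, for a generic initial value in $L^2$, the same data determine every measurable order, as well as all space-dependent coefficients of multi-term and distributed-order equations. The proof combines a free boundary problem for the level surfaces of the order, coming from the long-time behavior, with a unique continuation property coming from the short-time behavior.
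\end{abstract}

\section{Introduction}\label{sec-intro}

Consider a bounded domain $\Om\subset\BR^d$, $d\ge2$, with smooth boundary, and the elliptic operator
\[
Lh:=-\mathrm{div}(A(x)\nabla h)+b(x)\cdot\nabla h+c(x)h,\qquad\cD(L):=H^2(\Om)\cap H_0^1(\Om).
\]
The coefficients are real, $A$ and $b$ are of class $C^1(\ov\Om)$, the matrix $A$ is symmetric and positive definite on $\ov\Om$, and $0\le c\in C(\ov\Om)$. We also fix a density $\rho\in C^1(\ov\Om)$, positive on $\ov\Om$, and an interval $I=(\ua,\oa)$ with $0<\ua<\oa<1$. For a measurable function $\al:\Om\to I$, let $u_\al$ solve
\begin{equation}\label{eq-ibvp}
\begin{cases}
\rho(x)\pa_t^{\al(x)}u+Lu=0 & \mbox{in }\Om\times(0,\infty),\\
u=a & \mbox{in }\Om\times\{0\},\\
u=0 & \mbox{on }\pa\Om\times(0,\infty),
\end{cases}
\end{equation}
where $\pa_t^sh(t):=\Gamma(1-s)^{-1}\int_0^t(t-t')^{-s}h'(t')\,\rd t'$ is the Caputo derivative. We shall also treat the more general equation
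\begin{equation}\label{eq-general}
\int_I\pa_t^su(x,t)\,\mu_x(\rd s)+Lu(x,t)=0
\end{equation}
with the same initial and boundary conditions. Here $\mu=(\mu_x)_{x\in\Om}$ is a \emph{memory law}, by which we mean a measurable family of nonnegative measures on $I$ whose masses lie between two positive constants. Besides \eqref{eq-ibvp}, this covers multi-term operators $\sum_{j=1}^mq_j(x)\pa_t^{\al_j(x)}$ and distributed-order operators with space-dependent weights.

The orders describe how the medium traps the diffusing substance, and they cannot be measured directly. Their identification is well developed when they are constant. We refer to Cheng et al. \cite{CNYY09} for one order, Li and Yamamoto \cite{LY15} for several, Jin and Kian \cite{JK21} for unknown media, the survey \cite{LLY19}, and \cite{AS26,AY26} for recent work. Our starting point is the article of Liu and Yamamoto \cite{LY23}, which identifies constant orders $\al_j$ and, up to a factor, constant parameters $q_j$ from the short-time behavior at one point. It proposes space-dependent parameters as a further problem. Such parameters were determined by Li, Imanuvilov and Yamamoto \cite{LIY16} from the Dirichlet-to-Neumann map, that is, from infinitely many measurements.

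Much less is known when the order itself varies. Kian, Soccorsi and Yamamoto \cite{KSY18} determined $\al(x)$ from partial Dirichlet-to-Neumann maps, and Ikehata and Kian \cite{IK23} extracted geometric information by the enclosure method. For a single measurement, Hong, Jin and Kian first treated monotone piecewise constant orders in one dimension \cite{HJK25a}. They next proved uniqueness for $d=2,3$ from the flux at one point, when the two competing orders, or their phases, are ordered \cite{HJK25b}. Their recent work \cite{HJK26} dispenses with monotonicity by using the flux on the whole boundary, provided that the difference of the orders is piecewise constant on finitely many balls or on suitable simplices. For constant orders, one can also encode infinitely many experiments in one specially designed time-dependent input \cite{KLLY21}. We are interested instead in an experiment with a single spatial profile. For such an experiment we know of no uniqueness result for smoothly varying orders in dimension $d\ge2$ without monotonicity.

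Let $\omega\subset\Om$ and $\Sigma\subset\pa\Om$ be arbitrary nonempty open subsets. We use either of the observations
\[
\cM h:=h|_\omega\quad\mbox{(interior case)},\qquad\cM h:=\pa_\nu h|_\Sigma\quad\mbox{(boundary case)}.
\]

\begin{prob}\label{prob}
Let $L$, $\rho$ and one initial value $a$ be known, and let $\tau>0$ be arbitrary. Determine the function $\al$, or more generally the memory law $\mu$, from $\cM u(\,\cdot\,,t)$, $0<t<\tau$.
\end{prob}

Our main result gives uniqueness among all $C^1$ orders when $a\ge0$ and $La>0$. Apart from a mild condition on its critical points, the true order only has to avoid one degeneracy: its level surfaces must not solve a certain overdetermined problem throughout an open set. This holds for generic $\al$ when $a$ is given, and for generic smooth $a$ when $\al$ is given. We also prove uniqueness for all piecewise analytic orders, and for all memory laws when $a$ is generic in $L^2(\Om)$. These results need neither monotonicity, nor the symmetry of $L$, nor the condition $\sup\al<2\inf\al$ of \cite{HJK25a,HJK25b,HJK26}. For the boundary excitations of \cite{HJK26}, we obtain uniqueness within a residual set of smooth orders when $\oa\le2\ua$.

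There are two main ingredients. The first is an exact representation of the Laplace transform near $p=0$ which separates the sublevel sets of $\al$. It extends the first-order expansions of \cite{HJK25a,HJK25b}, and it brings in the known link between non-uniqueness and free boundaries in potential theory and scattering \cite{I90,SS21,CV23}. From it we deduce that two orders with the same data are locally ordered where they begin to differ. The second ingredient, Lemma \ref{lem-uc}, uses $p\to\infty$ to show that locally ordered orders cannot begin to differ.

Section \ref{sec-prelim} recalls elliptic tools and solves the forward problem. The results are stated and illustrated in Section \ref{sec-main} and proved in Section \ref{sec-proof}. Section \ref{sec-rem} describes what remains open.

\section{Preliminaries}\label{sec-prelim}

We write $B_R$ for the ball of radius $R$ centered at the origin, $\one_E$ for the indicator function of $E$, and $C$ for positive constants whose values may vary. A set is \emph{residual} if it contains a countable intersection of dense open sets. In all spaces used below, residual sets are dense by Baire's theorem.

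Let $0\le V\in L^\infty(\Om)$. We use three classical facts; see \cite[Chapter 8]{GT01} and \cite{S65} for the first, and \cite[Section 17.2]{H85} and \cite{ARRV09} for the others.
\begin{enumerate}[label=(E\arabic*),leftmargin=*]
\item The operator $L+V:\cD(L)\to L^2(\Om)$ is an isomorphism, and its inverse maps $L^\infty(\Om)$ into $C(\ov\Om)$. The weak and strong maximum principles hold, and $L^{-1}$ has a nonnegative Green kernel. In particular, if $h\in H^2$ has compact support in a ball and $Lh\ge0$, then $h=0$.
\item An $H^2$ solution of $(L+V)h=0$ in a connected open set is zero if it vanishes in a nonempty open subset, or if it has zero Cauchy data on a smooth open piece of the boundary.
\item Let $P=-\mathrm{div}(A_0\nabla)+b_0\cdot\nabla+c_0$ have bounded real coefficients in $B_4\subset\BR^n$, with $A_0$ symmetric, uniformly positive and Lipschitz. There are $C>0$ and $\theta\in(0,1)$, depending only on $n$ and the corresponding bounds, such that all $h\in H^2(B_4)$ satisfy
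\[
\|h\|_{L^2(B_3)}\le C\left(\|h\|_{L^2(B_1)}+\|Ph\|_{L^2(B_4)}\right)^\theta\left(\|h\|_{L^2(B_4)}+\|Ph\|_{L^2(B_4)}\right)^{1-\theta}.
\]
\end{enumerate}

As in \cite{KSY18}, solutions are defined through the Laplace transform $\widehat u(\,\cdot\,,p)=\int_0^\infty\e^{-pt}u(\,\cdot\,,t)\,\rd t$. Thus $u=u_\mu$ solves \eqref{eq-general} if $p\,\widehat u(\,\cdot\,,p)=v_p$ for large $p>0$, where $v_p\in\cD(L)$ is given by
\begin{equation}\label{eq-vp}
(L+Q_p)v_p=Q_pa,\qquad Q_p(x):=\int_Ip^s\,\mu_x(\rd s).
\end{equation}
For \eqref{eq-ibvp} we have $\mu_x=\rho(x)\delta_{\al(x)}$ and $Q_p=\rho p^\al$. Superscripts will indicate the dependence on $\mu$ or $\al$.

\begin{lem}\label{lem-fp}
For every $a\in L^2(\Om)$ and every memory law $\mu$ there is a unique solution $u_\mu$, and it is analytic in $t>0$ with values in $\cD(L)$. If $\cM u_\mu=\cM u_{\mu'}$ for $0<t<\tau$, then $\cM v_p^\mu=\cM v_p^{\mu'}$ for all $p>0$.
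\end{lem}

\begin{proof}
Let $p=|p|\e^{\mathrm i\phi}$ with $|\phi|\le3\pi/4$. Then $|(s-\frac12)\phi|\le3\pi/8$ for $0\le s\le1$. Since $Q_{|p|}\ge C^{-1}|p|^{\ua}$ for large $|p|$, the lower-order terms of $L$ can be absorbed, and in $L^2(\Om)$ we get
\[
\mathrm{Re}\left\{\e^{-\mathrm i\phi/2}((L+Q_p)h,h)\right\}\ge C^{-1}\left(\|\nabla h\|^2+\|Q_{|p|}^{1/2}h\|^2\right),\quad h\in\cD(L).
\]
Hence $v_p$ exists and is holomorphic for these $p$, and $\|Q_{|p|}^{1/2}v_p\|\le C\|Q_{|p|}^{1/2}a\|$. It follows that $\|v_p\|_{H^2}\le C\|Q_p(a-v_p)\|\le C|p|^{\oa}\|a\|$. Laplace inversion of $v_p/p$ along a sectorial contour now gives a solution which is analytic in $t>0$ and satisfies $\|u(\,\cdot\,,t)\|_{H^2}\le Ct^{-\oa}\e^{Ct}\|a\|$. It is unique by the injectivity of the Laplace transform. Equality of the data extends to all $t>0$ by analyticity, and so gives $\cM v_p^\mu=\cM v_p^{\mu'}$ for large $p$. By (E1), both sides are real analytic in $p\in(0,\infty)$.
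\end{proof}

\section{Main Results and Examples}\label{sec-main}

We compare two orders $\al,\be$ for which
\begin{equation}\label{eq-data}
\cM u_\al(\,\cdot\,,t)=\cM u_\be(\,\cdot\,,t),\quad0<t<\tau.
\end{equation}
The sign condition on the initial value is
\begin{equation}\label{eq-pos}
a\in H^2(\Om)\cap C(\ov\Om),\qquad a\ge0,\qquad\operatorname*{ess\,inf}_\Om La>0.
\end{equation}
It is a global counterpart of the condition $La(x_0)\ne0$ in \cite{LY23}, of the kind familiar from the Bukhgeim--Klibanov method \cite{BK81}. It implies $a>0$ a.e., because $La=0$ a.e. on $\{a=0\}$.

\begin{defi}\label{def-adm}
Let $\al\in C^1(\ov\Om;I)$, $a\in L^2(\Om)$ and $\Om_\al:=\{x\in\Om\mid\nabla\al(x)\ne0\}$. A point $x_0\in\Om_\al$ is \emph{free} if there are a ball $B\subset\Om$ centered at $x_0$ and $U\in H^2(B)$ such that
\begin{equation}\label{eq-free}
LU=\rho a\one_E\ \mbox{ in }B,\qquad U=0\ \mbox{ a.e. in }B\setminus E,
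\end{equation}
where $E$ is one of the sets $\{\al>\al(x_0)\}$ and $\{\al<\al(x_0)\}$. The pair $(\al,a)$ is \emph{admissible} if
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item $\Om_\al$ is connected and dense in $\Om$ and, in the boundary case, the tangential gradient of $\al$ does not vanish identically on $\Sigma$;
\item the points of $\Om_\al$ which are not free are dense in $\Om$.
\end{enumerate}
\end{defi}

\begin{thm}\label{thm-main}
Let $\al,\be\in C^1(\ov\Om;I)$ and let $(\al,a)$ be admissible. Assume one of the following.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The initial value satisfies \eqref{eq-pos}.
\item The pair $(\be,a)$ is also admissible and, in the boundary case, $\oa\le2\ua$.
\end{enumerate}
Then \eqref{eq-data} implies $\al=\be$ in $\Om$.
\end{thm}

Condition \eqref{eq-free} asks for a solution of an elliptic Cauchy problem on a level surface. As one may expect, this is exceptional.

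\begin{thm}\label{thm-generic}
Let $k\in\{1,2,\ldots,\infty\}$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $a\in L^2(\Om)\cap C(\Om)$ does not vanish identically in any nonempty open set, then $(\al,a)$ is admissible for all $\al$ in a residual subset of $C^k(\ov\Om;I)$.
\item If $\al\in C^1(\ov\Om;I)$ satisfies {\rm(A1)}, then $(\al,a)$ is admissible for all $a$ in a residual subset of $C^k(\ov\Om)$.
\end{enumerate}
\end{thm}

Theorems \ref{thm-main}(a) and \ref{thm-generic} give at once the following answer to Problem \ref{prob}. No genericity is required of the competitor $\be$.

\begin{coro}\label{coro}
Each of the following pairs $(\al,a)$ has the property that $\be=\al$ is the only order in $C^1(\ov\Om;I)$ satisfying \eqref{eq-data}.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Any $a$ satisfying \eqref{eq-pos}, together with any $\al$ in a residual subset of $C^k(\ov\Om;I)$, $1\le k\le\infty$.
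\item Any $\al$ satisfying {\rm(A1)}, together with any $a$ in a residual subset of $\{a\in C^\infty(\ov\Om)\mid a>0,\ La>0\mbox{ on }\ov\Om\}$.
\end{enumerate}
\end{coro}

The open set in (b) contains $C-\e^{\lambda x_1}$ when first $\lambda$ and then $C$ are chosen large.

\begin{rem}\label{rem-source}
Sources and boundary inputs are covered as well. Let $\wt u$ solve
\[
\rho\pa_t^\al\wt u+L\wt u=\lambda(t)f(x),\qquad\wt u|_{\pa\Om}=\lambda(t)\varphi(x),\qquad\wt u|_{t=0}=0,
\]
with $f\in L^\infty(\Om)$, $\varphi$ smooth and $0\ne\lambda\in L^1(0,\tau)$. Define $a$ by $La=f$, $a|_{\pa\Om}=\varphi$. Taking Laplace transforms shows that $1*\wt u=\lambda*(a-u_\al)$, where $*$ is convolution in time. By Titchmarsh's convolution theorem, equality of the data $\cM\wt u$ on $(0,\tau)$ therefore gives \eqref{eq-data} with a possibly smaller $\tau$.

Condition \eqref{eq-pos} holds if $\operatorname{ess\,inf}f>0$ and $\varphi\ge0$. If $f=0$ and $\varphi\not\equiv0$, then $a$ vanishes in no open set by (E2), so Theorems \ref{thm-main}(b) and \ref{thm-generic}(a) apply. Thus, when $\oa\le2\ua$, \emph{the map from $\al$ to the flux on $\Sigma$ is injective on a residual set of smooth orders, for every nonzero input $\lambda(t)\varphi(x)$}. This includes the input used in \cite{HJK26}.
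\end{rem}

\begin{ex}\label{ex-radial}
Take $\Om=B_1$, $L=-\Delta$, $\rho=1$ and $a=1-|x|^2$, so that \eqref{eq-pos} holds. If $\al$ is radial, then \eqref{eq-free} reduces to an ordinary differential equation and all points of $\Om_\al$ are free. Moreover, the first term $L^{-1}(p^\al a)$ in the expansion of $v_p$ at $p=0$ has the constant flux $-|\pa\Om|^{-1}\int_\Om p^\al a\,\rd x$. This term cannot distinguish radial orders having the same distribution with respect to $a\,\rd x$. Nevertheless, in the interior case, Corollary \ref{coro}(b) shows that an order such as $\al_0+\ve|x|^2$, $\ve\ne0$, is determined among all $C^1$ orders after an arbitrarily small smooth change of $a$.
\end{ex}

We next allow jumps. Call $\al:\Om\to I$ \emph{piecewise analytic} if there are finitely many disjoint Lipschitz domains $\Om_j\subset\Om$, whose closures cover $\ov\Om$, such that each $\al|_{\Om_j}$ extends real analytically to a neighborhood of $\ov{\Om_j}$. The number and the shapes of the pieces are unknown. They may be nested, and they may touch each other or $\pa\Om$.

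\begin{thm}\label{thm-pw}
Let $a$ satisfy \eqref{eq-pos}, and let $\al,\be$ be piecewise analytic, for instance piecewise constant. Then \eqref{eq-data} implies $\al=\be$ a.e. in $\Om$.
\end{thm}

Finally, if rough initial values are allowed, one and the same initial value determines every memory law.

\begin{thm}\label{thm-all}
There is a residual set $\mathcal R\subset L^2(\Om)$, depending only on $L$ and $\cM$, with the following property. If $a\in\mathcal R$ and two memory laws satisfy $\cM u_\mu=\cM u_{\mu'}$ for $0<t<\tau$, then $\mu_x=\mu'_x$ for a.e. $x\in\Om$.
\end{thm}

In particular, such data determine an arbitrary measurable order together with the density. They also determine the number of terms, the distinct orders $\al_j$ and the bounded measurable coefficients $q_j\ge0$, $q_j\not\equiv0$, of $\sum_jq_j(x)\pa_t^{\al_j}$, as long as $\sum_jq_j$ has a positive lower bound. This addresses the extension proposed in \cite{LY23}.

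\section{Proofs of Main Results}\label{sec-proof}

We begin with the information contained in small $p$. The idea is to invert a second Laplace transform, taken in the variable $-\log p$. Its dual variable $y$ ranges over the values of the order.

\begin{lem}\label{lem-level}
For every $a\in L^2(\Om)$ and every memory law $\mu$ there is a function $W=W^\mu(x,y)$ on $\Om\times\BR$ with the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item For each $y$, the function $W(\,\cdot\,,y)$ belongs to $\cD(L)$ and depends on $\mu$ only through the restrictions of the $\mu_x$ to $(0,y)$. It vanishes if $y\le\ua$, and
\begin{equation}\label{eq-W}
LW(x,y)=a(x)\mu_x((0,y))-\int_IW(x,y-s)\,\mu_x(\rd s).
\end{equation}
\item If $T$ is a bounded linear operator on $\cD(L)$ with values in a Banach space and $Tv_p^\mu=Tv_p^{\mu'}$ for all $p>0$, then $TW^\mu(\,\cdot\,,y)=TW^{\mu'}(\,\cdot\,,y)$ for all $y$.
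\end{enumerate}
\end{lem}

\begin{proof}
Realizing $L^{-1}$ by its Green kernel, define
\[
W_0(x,y):=a(x)\one_{\{y>0\}},\qquad W_n(\,\cdot\,,y):=L^{-1}\left[x\mapsto\int_IW_{n-1}(x,y-s)\,\mu_x(\rd s)\right].
\]
Let $M$ bound the masses of the $\mu_x$. By induction, $|W_n(x,y)|\le((ML^{-1})^n|a|)(x)$, and $W_n=0$ for $y\le n\ua$. By dominated convergence, $W_n$ is left continuous in $y$ for a.e. $x$. For $n\ge1$ it is also left continuous with values in $\cD(L)$, with norm at most $C^n$. Hence the locally finite sum $W:=\sum_{n\ge1}(-1)^{n-1}W_n$ is left continuous, grows at most exponentially, and satisfies (a).

For $p=\e^{-\sigma}$ with large $\sigma$, Fubini's theorem and the Neumann series for \eqref{eq-vp} give
\[
\sigma\int_0^\infty\e^{-\sigma y}W(\,\cdot\,,y)\,\rd y=\sum_{n\ge1}(-1)^{n-1}(L^{-1}Q_p)^na=v_p.
\]
Now (b) follows from the injectivity of the Laplace transform and left continuity.
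\end{proof}

For two measurable orders satisfying \eqref{eq-data}, we set
\[
z_p:=v_p^\be-v_p^\al,\qquad w_p:=a-v_p^\be,\qquad U_y:=W^\al(\,\cdot\,,y)-W^\be(\,\cdot\,,y).
\]
By Lemmas \ref{lem-fp} and \ref{lem-level}, we have $\cM z_p=0$ and $\cM U_y=0$, and every $U_y$ vanishes in any open set where all $z_p$ vanish. From \eqref{eq-vp} and \eqref{eq-W} we obtain
\begin{align}
(L+\rho p^\al)z_p & =\rho(p^\be-p^\al)w_p && \mbox{in }\Om,\label{eq-z}\\
LU_y & =\rho a\left(\one_{\{\al<y\}}-\one_{\{\be<y\}}\right) && \mbox{a.e. in }\{\min(\al,\be)\ge y-\ua\}.\label{eq-U}
\end{align}
Indeed, the last term of \eqref{eq-W} vanishes on the set in \eqref{eq-U} for both orders.

Under \eqref{eq-pos}, there is $\ve_0>0$ such that
\begin{equation}\label{eq-w}
\ve_0p^{-1}a\le w_p\le a,\qquad|z_p|\le a\qquad(p\ge1).
\end{equation}
To see this, note first that $v_p^\be\ge0$ by the maximum principle. Next, $w_p=a$ on $\pa\Om$, and for small $\ve_0$,
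\[
(L+\rho p^\be)(\ve_0p^{-1}a)\le\ve_0La+\ve_0\|\rho a\|_{L^\infty}\le La=(L+\rho p^\be)w_p.
\]
This proves the bounds on $w_p$. They hold for $\al$ as well, whence $|z_p|\le a$.

In the interior case, put $\wt\Om:=\Om$. In the boundary case, put $\wt\Om:=\Om\cup B_\Sigma$, where $B_\Sigma$ is a small ball centered at a point of $\Sigma$ with $\ov{B_\Sigma}\cap\pa\Om\subset\Sigma$. We extend $\rho$ and the coefficients of $L$ to $\wt\Om$, keeping their properties, and we extend $z_p$ by zero. Since $\cM z_p=0$, we have $z_p\in H^2_{\rm loc}(\wt\Om)$.

The next lemma carries the short-time information.

\begin{lem}\label{lem-uc}
Assume \eqref{eq-data} and \eqref{eq-pos}. Let $B\Subset\wt\Om$ be a ball and $D\subset B\cap\Om$ an open set, possibly equal to $B$. Suppose that
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item all $z_p$ vanish in $B\setminus D$ and in a common nonempty open subset of $B$;
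\item $\al$ is Lipschitz in $D$, and $\be-\al$ does not change sign in $D$.
\end{enumerate}
Then $\al=\be$ a.e. in $D$, and $z_p=0$ in $B$ for all $p>0$.
\end{lem}

\begin{proof}
Let $\ga:B\to\ov I$ be a Lipschitz extension of $\al|_D$, and put $f:=|\be-\al|a$ in $D$ and $f:=0$ in $B\setminus D$. After changing the sign of $z_p$ if necessary, \eqref{eq-z} and \eqref{eq-w} give, for $p\ge\e$,
\begin{equation}\label{eq-g}
(L+\rho p^\ga)z_p=g_p,\qquad C^{-1}p^{-1}f\le g_p\le Cp^2f,\qquad|z_p|\le M:=\|a\|_{L^\infty}\quad\mbox{in }B.
\end{equation}
By \eqref{eq-z} and (E2), it suffices to prove $f=0$ a.e. Fix a Lebesgue point $x_*\in B$ of $f$ and a point $x_0$ of the open set in (i). All centers $x,x'$ below lie on the segment $[x_0,x_*]$, and all estimates are uniform in them.

{\bf Step 1. Rescaling.} Let $R\ge8$ be a constant to be fixed in Step 2, and choose $\delta>0$ with $4\delta\,\mathrm{Lip}(\ga)\le\ua/R$. For large $N$ and $p\ge\e$, set
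\[
r=r(N):=\frac\delta{\log N},\qquad\ka:=r\,p^{\ga(x)/2},\qquad Z(\xi):=z_p(x+r\xi),\qquad\wt g(\xi):=r^2g_p(x+r\xi).
\]
We only consider those $p$ for which $\ka\le N$. For large $N$ we have $1/r\le N$, and so these $p$ satisfy $p\le N^{4/\ua}$. Consequently $\xi\mapsto\ga(x+r\xi)\log p$ has Lipschitz constant at most $1/R$. In $B_R$ we have
\[
PZ:=(\wt L+\ka^2m)Z=\wt g\ge0,\qquad m(\xi):=\rho(x+r\xi)\,p^{\ga(x+r\xi)-\ga(x)},
\]
where $\wt L=-\mathrm{div}(A\nabla)+rb\cdot\nabla+r^2c$ with coefficients evaluated at $x+r\xi$. The functions $m$ and $1/m$, the Lipschitz constant of $m$, and the bounds on the coefficients of $\wt L$ are controlled independently of $R$, $N$ and $p$.

Let $S(x,N)$ be the statement
\[
\|Z\|_{L^2(B_1)}\le\e^{-N}\quad\mbox{for all }p\ge\e\mbox{ with }\ka\le N.
\]

{\bf Step 2. Smallness of $f$.} We show that there is $\ve>0$ such that, for large $N$,
\begin{equation}\label{eq-small}
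S(x,N)\quad\Longrightarrow\quad\int_{B_4}f(x+r\xi)\,\rd\xi\le\e^{-\ve N}.
\end{equation}
Let $1\le\ka\le N$. For $\xi_0\in\ov{B_5}$, consider on the ball $|\xi-\xi_0|<R-5$ the function
\[
\Psi(\xi):=\exp\left\{c_1\ka\left(\sqrt{1+|\xi-\xi_0|^2}-R+5\right)\right\}.
\]
Then $\Psi\ge1$ on the boundary, and $P\Psi\ge(\ka^2m-Cc_1\ka-Cc_1^2\ka^2)\Psi\ge0$ for a small $c_1\in(0,1)$ independent of $R$. The maximum principle gives $Z+M\Psi\ge0$. Evaluating at $\xi_0$, we find
\[
Z+\eta\ge0\ \mbox{ on }\ov{B_5},\qquad\eta:=M\e^{-c_1(R-6)\ka}.
\]

Next, let $\phi(\xi):=\e^{-\Lambda\ka|\xi|^2}-\e^{-25\Lambda\ka}$. The formal adjoint $P^*$ satisfies
\[
P^*\phi\le\left(-C^{-1}\Lambda^2\ka^2|\xi|^2+C\Lambda\ka+C\ka^2\right)\e^{-\Lambda\ka|\xi|^2}\quad\mbox{in }B_5.
\]
We fix $\Lambda\ge1$, independent of $R$, such that $P^*\phi\le C\ka^2\one_{B_1}$. On $\pa B_5$ the function $\phi$ vanishes and has negative outward conormal derivative. Since $P(Z+\eta)\ge\wt g$, Green's formula yields
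\[
\frac12\e^{-16\Lambda\ka}\int_{B_4}\wt g\le\int_{B_5}\phi\,P(Z+\eta)\le\int_{B_5}(Z+\eta)P^*\phi\le C\ka^2\left(\|Z\|_{L^2(B_1)}+\eta\right).
\]
Now set $\ve:=1/(16\Lambda+2)$ and $R:=6+1/(c_1\ve)$, and choose $p$ so that $\ka=\ve N$. Then $\eta=M\e^{-N}$, and $S(x,N)$ gives $\int_{B_4}\wt g\le CN^2\e^{-2\ve N}$. As $p/r^2$ is bounded by a power of $N$, the lower bound in \eqref{eq-g} proves \eqref{eq-small}.

{\bf Step 3. Propagation.} We show that there is $\vartheta\in(0,1)$ such that, for large $N$,
\begin{equation}\label{eq-step}
S(x,N),\quad|x'-x|\le r(N)/2\quad\Longrightarrow\quad S(x',\vartheta N).
\end{equation}
Assume $S(x,N)$ and take any $p\ge\e$ with $\ka\le N$. Since $f$ is bounded, \eqref{eq-small} and the upper bound in \eqref{eq-g} give $\|\wt g\|_{L^2(B_4)}\le\e^{-\ve N/3}$. We remove the large parameter $\ka$ by adding a variable, as is customary for eigenfunctions (see \cite{L91}). The function $Y(\xi,s):=\e^{\mathrm i\ka s}Z(\xi)$ solves
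\[
\wt LY-\pa_s(m\,\pa_sY)=\e^{\mathrm i\ka s}\wt g.
\]
By Step 1, (E3) applies to this equation in $\BR^{d+1}$ with uniform constants. Since $B_2\times(-1,1)$ lies in the ball of radius $3$, we obtain
\[
\|Z\|_{L^2(B_2)}\le C\e^{-\theta\ve N/3}\le\e^{-\vartheta N},\qquad\vartheta:=\theta\ve/4<1/\e.
\]
For large $N$, the radius $r':=r(\vartheta N)$ lies in $[r,3r/2]$. Suppose that $p\ge\e$ and $r'p^{\ga(x')/2}\le\vartheta N$. Then $p\le N^{4/\ua}$, so $|\ga(x)-\ga(x')|\log p\le1$ and $\ka\le\e\vartheta N\le N$. Therefore
\[
\|z_p(x'+r'\,\cdot\,)\|_{L^2(B_1)}\le\|Z\|_{L^2(B_2)}\le\e^{-\vartheta N},
\]
which is \eqref{eq-step}.

{\bf Step 4. Iteration.} Fix a large $N$ and put $N_j:=\vartheta^{-j}N$. The decisive point is that
\[
\sum_{j=1}^\infty r(N_j)=\sum_{j=1}^\infty\frac\delta{\log N+j\log(1/\vartheta)}=\infty.
\]
Take $n$ so large that $\sum_{j=1}^nr(N_j)/2\ge|x_*-x_0|$ and that all $z_p$ vanish within distance $r(N_n)$ of $x_0$. Then $S(x_0,N_n)$ is true, and $n$ applications of \eqref{eq-step} give $S(x_*,N)$. Thus the inequality in \eqref{eq-small} holds at $x_*$ for every large $N$. Letting $N\to\infty$ gives $f(x_*)=0$.
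\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $G$ be the largest open subset of $\Om$ in which $\al=\be$ and all $z_p$ vanish. Then all $U_y$ vanish in $G$. We shall prove that $G\supset\Om_\al$.

{\bf Step 1. A comparison principle.} Let $O\subset\Om$ be open, and let $J$ be an open interval such that the equation in \eqref{eq-U} holds in $O$ for all $y\in J$. Then $LU_y=0$ in both of the open sets
\[
O_y^-:=O\cap\{\al<y,\ \be<y\},\qquad O_y^+:=O\cap\{\al>y,\ \be>y\}.
\]
We claim that
\begin{equation}\label{eq-comp}
\begin{aligned}
U_y=0\mbox{ in }O_y^-\mbox{ for all }y\in J & \quad\Longrightarrow\quad\be\ge\al\mbox{ in }O\cap\{\al\in J\},\\
U_y=0\mbox{ in }O_y^+\mbox{ for all }y\in J & \quad\Longrightarrow\quad\be\le\al\mbox{ in }O\cap\{\al\in J\}.
\end{aligned}
\end{equation}
Suppose that the first implication fails. By (A2), the nonempty open set $O\cap\{\al\in J,\ \be<\al\}$ contains a point $x\in\Om_\al$ which is not free. Put $y:=\al(x)$. In a small ball around $x$ we have $\be<y$, and $\{\al=y\}$ has measure zero. Hence $-U_y$ satisfies \eqref{eq-free} with $E=\{\al>y\}$, a contradiction. For the second implication, use $U_y$ and $E=\{\al<y\}$.

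We shall take $O$ to be a box. Suppose that $\pa_1\al(x_0)>0$ in some smooth local coordinates. If $x_0\in\pa\Om$, we require that $\Om$ be locally the half-space $\{x_d>0\}$, so that the first axis is tangential. There are an arbitrarily small box $O=(h_1,h_2)\times O'\subset\Om$, containing all points of $\Om$ near $x_0$, and an open interval $J\ni\al(x_0)$, such that on each segment $(h_1,h_2)\times\{x'\}$, $x'\in\ov{O'}$, the function $\al$ is strictly increasing and its range contains $\ov J$. We call such a pair $(O,J)$ \emph{adapted} to $\al$. For $y\in J$, the sets $O\cap\{\al<y\}$ and $O\cap\{\al>y\}$ are the two sides of a continuous graph, so they are connected.

If moreover $\be(x_0)=\al(x_0)$ and $\pa_1\be(x_0)>0$, we can choose $(O,J)$ adapted to both orders, and so small that \eqref{eq-U} holds in $O$ for all $y\in J$. Then $O_y^-$ and $O_y^+$ are connected, since they lie below the minimum and above the maximum of two graphs, respectively. When $x_0\in\Sigma$, all these connected sets border on an open piece of $\Sigma$.

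{\bf Step 2. The set $G$ is not empty.} In the interior case, \eqref{eq-z} shows that $w_p=0$ in the open set $\omega\cap\{\al\ne\be\}$ for $0<p<1$. Letting $p\to0$, we get $a=0$ there. Every point of $\Om_\al$ in this set is then free, with $U=0$. By (A2) the set is empty, and so $\omega\subset G$.

In the boundary case, we center $B_\Sigma$ at a point $x_0\in\Sigma$ where the tangential gradient of $\al$ is not zero, and we use coordinates as in Step 1. We first show that $\al=\be$ on $\Sigma$ near $x_0$. Suppose that $\al(x^*)\ne\be(x^*)$ at some $x^*\in\Sigma$ close to $x_0$.

Under assumption (a), this contradicts Lemma \ref{lem-uc}, applied to a small ball $B$ centered at $x^*$ and $D=B\cap\Om$. Under assumption (b), we have $\oa\le2\ua$, so \eqref{eq-U} holds in all of $\Om$ for $y\in I$. If $\be(x^*)<\al(x^*)$, take a small pair $(O,J)$ adapted to $\al$ at $x^*$. Then $O_y^-=O\cap\{\al<y\}$, and $U_y$ vanishes there by (E2). Now \eqref{eq-comp} gives $\be\ge\al$ near $x^*$, a contradiction. If $\be(x^*)>\al(x^*)$, we argue with $O_y^+$.

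Thus $\al=\be$ on $\Sigma$ near $x_0$, and so $\pa_1\be(x_0)=\pa_1\al(x_0)>0$. For a pair $(O,J)$ adapted to both orders, (E2) gives $U_y=0$ in both $O_y^-$ and $O_y^+$. By \eqref{eq-comp}, $\al=\be$ in $\Om$ near $x_0$. By \eqref{eq-z} and (E2), all $z_p$ vanish there too.

{\bf Step 3. Continuation.} Let $x_0\in\ov G\cap\Om_\al$. By continuity, $\be(x_0)=\al(x_0)$ and $\nabla\be(x_0)=\nabla\al(x_0)\ne0$. Hence there is a pair $(O,J)$ adapted to both orders at $x_0$. The function $\al$ is not constant on the nonempty open set $G\cap O\cap\{\al\in J\}$. We pick a point $x^*$ in this set with
\[
y^*:=\al(x^*)=\be(x^*)\ne\al(x_0).
\]
Suppose that $y^*<\al(x_0)$. For $y\in J\cap(y^*,\infty)$, the connected set $O_y^-$ contains $x^*\in G$, so $U_y=0$ in $O_y^-$ by (E2). Applying \eqref{eq-comp} on this smaller interval, we get $\be\ge\al$ in a full neighborhood of $x_0$. If $y^*>\al(x_0)$, the same argument with $O_y^+$ gives $\be\le\al$ near $x_0$.

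Under assumption (a), Lemma \ref{lem-uc} with $D=B$ a small ball around $x_0$ now shows that $x_0\in G$. Under assumption (b), the implications \eqref{eq-comp} also hold with $\al$ and $\be$ exchanged, and this exchange does not alter the sets $O_y^\pm$. Hence the opposite inequality holds as well, and $\al=\be$ near $x_0$. Then $x_0\in G$ by \eqref{eq-z} and (E2).

Consequently $G\cap\Om_\al$ is open and closed in $\Om_\al$, and it is nonempty because $\Om_\al$ is dense. By (A1), we conclude that $G\supset\Om_\al$ and that $\al=\be$ in $\Om$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-generic}]
Fix $x_0\in\Om$, a ball $B\Subset\Om$ of rational radius centered at $x_0$, an integer $n\ge1$, and one of the two choices of $E$ in Definition \ref{def-adm}. Let $\mathcal F$ be the set of pairs $(\al,a)$ such that $|\nabla\al|\ge1/n$ in $B$ and \eqref{eq-free} has a solution with $\|U\|_{H^2(B)}\le n$. If $x_0$ is free for $(\al,a)$, then this pair lies in one of these countably many sets.

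The set $\mathcal F$ is closed under convergence in $C^1\times L^2$. Indeed, the functions $\one_E$ then converge a.e. in $B$, because the limiting level surface has measure zero, and a subsequence of the solutions converges weakly in $H^2(B)$ and a.e.

Suppose that $(\al,a),(\al',a')\in\mathcal F$ agree outside a closed ball $B'\subset B\setminus\{x_0\}$, and let $E,E'$ and $U,U'$ be the corresponding sets and solutions. Then $L(U'-U)=0$ in the connected set $B\setminus B'$, and $U'-U$ vanishes on one side of the level surface near $x_0$. By (E2), it is supported in $B'$. Hence (E1) shows that
\begin{equation}\label{eq-rigid}
\mbox{if }a'\one_{E'}-a\one_E\mbox{ does not change sign in }B,\mbox{ then it vanishes a.e. in }B.
\end{equation}
Below, $\psi\ge0$ is a smooth function supported in $B'$ and positive at its center, and $\ve>0$ is small.

For (b), take $B'\subset E$. By \eqref{eq-rigid}, the pairs $(\al,a)$ and $(\al,a+\ve\psi)$ cannot both belong to $\mathcal F$. Thus $\{a\mid(\al,a)\in\mathcal F\}$ is closed and nowhere dense in $C^k(\ov\Om)$. Letting $x_0$ run through a countable dense subset of $\Om_\al$ proves (b).

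For (a), let $x_0$ run through a countable dense subset $X$ of $\{a\ne0\}$. Given $(\al,a)\in\mathcal F$, we center $B'$ at a point of $\{\al=\al(x_0)\}$ different from $x_0$, which is possible since $d\ge2$. We take $B'$ so close to $x_0$ that $a$ has no zero in it. For $\al':=\al+\ve\psi$, the function in \eqref{eq-rigid} has one sign, and it is nonzero on the nonempty open set $\{\al<\al(x_0)<\al'\}$. Hence $(\al',a)\notin\mathcal F$, and $\{\al\mid(\al,a)\in\mathcal F\}$ is closed and nowhere dense. So is $\{\al\mid\nabla\al(x_0)=0\}$. Therefore (A2) holds on a residual set.

It remains to treat (A1). For $x,x'\in X$, the orders for which $x$ and $x'$ are joined by a path in $\Om_\al$ form an open set. This set is dense: by smoothing and adding a small linear function, any order is approximated by Morse functions with finitely many critical points, none equal to $x$ or $x'$, and a finite set does not disconnect $\Om$. On the intersection of these countably many sets, $\Om_\al$ is dense and connected. Finally, the condition on $\Sigma$ is open and dense.
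\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-pw}]
By (E1), the functions $z_p$ are continuous in $\wt\Om$. Let $G$ be the interior of their common zero set. It contains $\omega$ or $B_\Sigma\setminus\ov\Om$. By \eqref{eq-z} and \eqref{eq-w}, $\al=\be$ a.e. in $G\cap\Om$. It therefore suffices to show that $F:=\pa G\cap\wt\Om$ is empty. Suppose the contrary, and put $G':=\wt\Om\setminus\ov G\subset\Om$.

By the definition of $G$, every neighborhood of a point of $F$ meets both $G$ and $G'$. This has the following consequence. \emph{If $F$ is contained in a continuous graph near one of its points, then it equals this graph locally, with $G$ on one side and $G'$ on the other.} Indeed, in a small cylinder each side is connected and misses $F$, so it lies in $G$ or in $G'$, and both cases must occur.

Let $S_1,\ldots,S_\ell$ be the boundaries of all pieces of $\al$ and $\be$. There is a ball $B\Subset\wt\Om$ centered on $F$ such that each $S_i$ either contains $F\cap B$ or misses $B$. To find it, treat the $S_i$ in turn and, whenever $F\cap B\not\subset S_i$, pass to a small ball centered at a point of $(F\cap B)\setminus S_i$.

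If all $S_i$ miss $B$, then $\al$ and $\be$ are analytic in $B$ and agree in $G\cap B$, hence in $B$. Then (E2) gives $B\subset G$, which is absurd. Otherwise, near the center of $B$, the set $F$ coincides with each $S_i$ that meets $B$. Locally, $G'$ then lies in a single piece of each order. Hence $\al|_{G'}$ and $(\be-\al)|_{G'}$ extend analytically to a ball around the center. Denote the latter extension by $h$.

We claim that $h$ does not change sign in $G'$ near some point of $F$. This is clear if $h\equiv0$. Otherwise, take a point $x^*\in F$ in this ball at which the vanishing order $n$ of $h$ is smallest. The case $n=0$ is again clear. If $n\ge1$, some derivative $\zeta$ of $h$ of order $n-1$ vanishes on $F$ and has $\nabla\zeta(x^*)\ne0$. By the observation above, $F=\{\zeta=0\}$ near $x^*$, and $G'$ lies on one side of it. All derivatives of $h$ of order less than $n$ vanish on $F$. Hence $h=\zeta^nh_0$ with $h_0$ continuous and $h_0(x^*)\ne0$, which proves the claim.

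Lemma \ref{lem-uc}, applied to a small ball $B^*$ around such a point and $D=B^*\cap G'$, now gives $B^*\subset G$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-all}]
Let $T:=\cM L^{-1}$, which is a bounded operator from $L^2(\Om)$ into $L^2(\omega)$ or $L^2(\Sigma)$. Let $\mathcal H\subset L^2(\Om)$ be the range of $T^*$, and define
\[
\mathcal R:=\{a\in L^2(\Om)\mid a\mathcal H\mbox{ is dense in }L^1(\Om)\}.
\]
If $T(ag)=0$, then $g$ annihilates $a\mathcal H$. Therefore
\begin{equation}\label{eq-inj}
a\in\mathcal R,\quad g\in L^\infty(\Om),\quad T(ag)=0\quad\Longrightarrow\quad g=0.
\end{equation}

{\bf Step 1. The set $\mathcal R$ is residual.} Let $K$ be the intersection of a compact subset of $\Om$ with $K_0^d$, where $K_0\subset\BR$ is closed and nowhere dense. The measure $|\Om\setminus K|$ can be made arbitrarily small. Since $d\ge2$, the complement of $K_0^d$ in any open cube is dense and connected. Hence $\Om\setminus K$ is dense and connected.

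We claim that $\mathcal H|_K$ is dense in $L^1(K)$, and we follow the duality proof of Runge's theorem \cite{L56}. Let $g\in L^\infty(K)$, extended by zero, annihilate $\mathcal H$. Then $z:=L^{-1}g$ is continuous, $\cM z=0$, and $Lz=0$ in $\Om\setminus K$. By (E2), $z$ vanishes in this dense set. Hence $z=0$ and $g=0$, which proves the claim.

Let $\{\phi_j\}$ be dense in $L^1(\Om)$. Then $\mathcal R$ is the intersection of the open sets
\[
\mathcal R_{j,n}:=\{a\in L^2(\Om)\mid\|ah-\phi_j\|_{L^1(\Om)}<1/n\mbox{ for some }h\in\mathcal H\}.
\]
Any element of $L^2(\Om)$ is approximated by functions $a=a_1\one_K$, where $a_1$ and $1/a_1$ are bounded and $\|\phi_j\|_{L^1(\Om\setminus K)}<1/n$. Approximating $\phi_j/a_1$ in $L^1(K)$ by elements of $\mathcal H$, we see that $a\in\mathcal R_{j,n}$. Thus each $\mathcal R_{j,n}$ is dense.

{\bf Step 2. Uniqueness.} Let $a\in\mathcal R$. We prove by induction on $n$ that $\mu_x=\mu'_x$ on $(0,n\ua)$ for a.e. $x$. This is trivial for $n=1$. If it holds for $n$, then $W^\mu=W^{\mu'}$ for $y\le n\ua$ by Lemma \ref{lem-level}(a).

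Let $y\le(n+1)\ua$. The integral in \eqref{eq-W} only involves those $s$ with $\ua<s<y-\ua$, and for these both $s$ and $y-s$ are less than $n\ua$. Hence this integral is the same for both laws, and
\[
L(W^\mu-W^{\mu'})(\,\cdot\,,y)=ag_y,\qquad g_y(x):=\mu_x((0,y))-\mu'_x((0,y)).
\]
Lemmas \ref{lem-fp} and \ref{lem-level}(b) give $T(ag_y)=0$, and so $g_y=0$ by \eqref{eq-inj}. Letting $y$ run through the rational numbers in $(0,(n+1)\ua]$ completes the induction. The theorem follows on taking $n$ with $n\ua\ge\oa$.
\end{proof}

\section{Concluding Remarks}\label{sec-rem}

For constant orders, either the short-time or the long-time behavior can be used for identification. The proof of Theorem \ref{thm-main}(a) uses both. The long-time behavior produces locally the monotonicity that was an assumption in \cite{HJK25b}, and the short-time behavior turns local monotonicity into equality. The Lipschitz continuity of the order keeps $p^{\al(x)}$ comparable to a constant on balls of radius $1/\log p$. In Lemma \ref{lem-uc}, these radii add up to a divergent harmonic series.

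We have not proved uniqueness for every smooth order with a prescribed smooth initial value. Theorem \ref{thm-main} leaves out pairs with an open set of free points, such as those in Example \ref{ex-radial}, and orders that violate (A1), such as those which are constant on an open set. Theorems \ref{thm-pw} and \ref{thm-all} cover these orders only within the piecewise analytic class or for rough initial values. For a pure boundary input, our result requires both orders to be admissible, because the lower bound in \eqref{eq-w} is then lost.

Unlike \cite{LY23}, we assume that the initial value is known, and we observe on an open set rather than at one point. The simultaneous determination of $\al(x)$ and $a(x)$ is a natural next problem. Another is stability, on which our arguments, being based on analytic continuation, give no information.

\end{document}
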